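\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\M{{\mathcal M}}
\def\F{{\mathcal F}}
\def\LL{{\mathcal L}}
\def\OO{{\mathcal O}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\LARGE\bf Smooth points of the center set along the logarithmic components}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the non-zero complex residues for which a logarithmic foliation with generic polar divisor is a smooth point of the center set. For $d+1$ lines the condition is that the residues be pairwise distinct. This criterion holds for every Morse plus arrangement and, when the residues are positive, for every real arrangement in general position.
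\end{abstract}

\section{Introduction}

This paper is about the local geometry of the center-focus problem. Let $\F(d)$, $d\geq 2$, be the vector space of one-forms on $\C^2$ whose coefficients are polynomials of degree at most $d$. A \emph{center} of such a form is a Morse critical point of a local analytic first integral. The \emph{center set} $\M(d)$ is the Zariski closure of the set of forms which have a center.

The components of $\M(2)$ are known from the work of Dulac. For general $d$, Ilyashenko \cite{Il} proved that the Hamiltonian forms $dH$ fill a component, and that $\M(d)$ is smooth at $dH$ when $H$ is a Morse plus polynomial. Other components were found by Movasati \cite{Mo} and Zare \cite{Za}. Those of \cite{Mo} are the closures $\bar\LL(d_1,\dots,d_s)$ of the sets of \emph{logarithmic} forms
\begin{equation}\label{log}
\omega_0=\ell\,\omega,\qquad \ell=f_1\cdots f_s,\qquad
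\omega=\sum_{i=1}^s\lambda_i\frac{df_i}{f_i},
\end{equation}
where $\deg f_i=d_i$ and $\sum d_i=d+1$. We study the following problem, raised in \cite{Mo} and \cite{GM}: \emph{which forms \eqref{log} are smooth points of $\M(d)$?} Gavrilov and Movasati \cite{GM} obtained smoothness when the $f_i$ are linear and the $\lambda_i$ are distinct, pairwise coprime natural numbers.

Let $C_i\subset\P^2$ be the curve defined by $f_i$, and let $C_0$ be the line at infinity. The residue of $\omega$ along $C_0$ is $\lambda_0=-\sum d_i\lambda_i$. Throughout the paper we assume:
\begin{quote}
$s\geq2$, the curves $C_i$ are smooth, $D=C_0+\dots+C_s$ has normal crossings, and $\lambda_0,\lambda_1,\dots,\lambda_s$ are non-zero.
\end{quote}
For lines, normal crossings means no triple points and no parallel pairs. Let $Z$ be the set of zeros of $\omega$ in $U=\P^2\setminus D$. We call $\omega_0$ \emph{Morse plus} if these zeros are simple and the multivalued function $\sum\lambda_i\log f_i$ has no common value at two different points of $Z$. For integer residues without a common divisor, the second condition says that $\prod f_i^{\lambda_i}$ is injective on $Z$.

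\begin{theorem}\label{main1}
Let $f_1,\dots,f_{d+1}$ be linear. If two of $\lambda_1,\dots,\lambda_{d+1}$ are equal, then $\omega_0$ is a singular point of $\M(d)$. If they are pairwise distinct, then $\omega_0$ is a smooth point of $\M(d)$ in each of the following cases.
\begin{enumerate}
\item[(a)] The lines are real and $\lambda_1,\dots,\lambda_{d+1}$ are positive real numbers.
\item[(b)] The form $\omega_0$ is Morse plus.
\item[(c)] The zeros of $\omega$ are simple, and $(\lambda_1,\dots,\lambda_{d+1})$ lies outside a finite union $H_d$ of linear hyperplanes defined over $\Q$, which depends only on $d$. In particular, residues linearly independent over $\Q$ are allowed.
\end{enumerate}
\end{theorem}

The proof in \cite[Sections 5, 6]{GM} is carried out for real lines with distinct non-zero critical values. That situation is contained both in (a) and in (b). Case (a) has no condition on critical values, and in case (b) the lines and the residues are complex.

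Case (b) extends to every logarithmic component, and then a second source of singular points appears. We call the residues \emph{resonant} if, for some $i\geq1$, the ratio $\lambda_j/\lambda_i$ is a negative integer for all $j\in\{0,\dots,s\}\setminus\{i\}$. This cannot happen when all $d_j=1$.

\begin{theorem}\label{main2}
Let $d\geq3$. A Morse plus form \eqref{log} is a singular point of $\M(d)$ if and only if
\begin{enumerate}
\item[(i)] two of $\lambda_1,\dots,\lambda_s$ are equal, or
\item[(ii)] $s\geq3$ and the residues are resonant.
\end{enumerate}
If (i) or (ii) holds, then $\omega_0$ is singular whether or not it is Morse plus.
\end{theorem}

Morse plus forms exist for all residues (Proposition \ref{conf}), and the singular locus of $\M(d)$ is Zariski closed. Hence we obtain

\begin{corollary}
Fix $d\geq3$, the degrees and the residues. If (i) or (ii) holds, no form \eqref{log} is a smooth point of $\M(d)$. Otherwise \eqref{log} is a smooth point for all $(f_1,\dots,f_s)$ in a dense Zariski open set.
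\end{corollary}

We follow Ilyashenko's scheme: the vanishing of the Melnikov function is propagated from one center to the others, and the tangent space is then computed. For general residues there is no algebraic fibration, and the critical values may be dense in $\C$. We therefore work on the covering on which $\omega$ becomes exact, as in Simpson's Lefschetz theory of one-forms \cite{Si}. Melnikov functions with irrational residues were studied by Bobie\'nski and Marde\v si\'c \cite{BM} and by Novikov \cite{No}. Relative exactness for generic Darboux integrals is the subject of \cite{CM}, which is not used here.

Section \ref{PL} sets up Picard--Lefschetz theory on the covering. Section \ref{GP} describes the space of polar divisors with given residues. Section \ref{II} computes intersection indices, and Section \ref{OR} applies them to Melnikov functions. The two theorems are proved in Section \ref{PR}. Section \ref{QU} discusses the quadratic case and states what remains open.

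\section{The Picard--Lefschetz formula for a multivalued first integral}\label{PL}

In this section the zeros of $\omega$ are simple. Let $X$ be the set of pairs $(m,\tau)$, where $m\in U$ and $\tau$ is a value of $\sum\lambda_i\log f_i$ at $m$. It is a Galois covering of $U$ with group $\Gamma=2\pi\sqrt{-1}\sum\Z\lambda_i$. The function
$$F:X\to\C,\qquad F(m,\tau)=\tau,$$
satisfies $dF=\omega$. Its critical points are the points over $Z$, and a fiber contains at most one point over each $z\in Z$. Thus $\omega_0$ is Morse plus exactly when $F$ is injective on its critical set.

For a critical point $p$, let $\delta_p(\tau)$ be the vanishing cycle, defined for $\tau$ near $F(p)$. For a holomorphic one-form $\alpha$ on $U$ put
$$M_p(\alpha)(\tau)=\int_{\delta_p(\tau)}\alpha .$$
Up to sign and a translation of $\tau$, this function depends only on the image $z\in Z$ of $p$. We also denote it by $M_z(\alpha)$.

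A \emph{family of cycles} over a path in $\C$ is a continuous family of compact one-cycles in the fibers of $F$ which avoid the critical points. The integral of $\alpha$ along a family is an analytic continuation. The intersection index of two families over the same path is constant.

Choose a Hermitian metric on the bundle $T\P^2(-\log D)$. It induces complete metrics on $U$ and on $X$. We lift piecewise smooth paths from $\C$ to $X$ orthogonally to the fibers of $F$.

\begin{proposition}\label{lift}
There is a constant $c_0$ such that every lift of a path of length at most $R$ has diameter at most $c_0(R+1)$. A lift can be continued as long as it does not reach a critical point.
\end{proposition}

\begin{proof}
Take small balls around the points of $Z$. The components of their preimage in $X$ have diameters at most $r$ and mutual distances at least $r'>0$. Since the residues are non-zero, the section $\omega$ of $\Omega^1(\log D)$ vanishes nowhere on $D$. So $|\omega|\geq c>0$ outside the balls. The part of a lift outside the balls has length at most $R/c$, and therefore the lift meets at most $1+R/(cr')$ balls. This bounds its diameter. By completeness the lift stays in a compact set, which gives the second assertion.
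\end{proof}

Given a cycle $\gamma$ in a fiber and a bound $R$, only finitely many critical points lie within distance $c_0(R+1)$ of $\gamma$. We call them, and their values, \emph{relevant}. The lifts transport $\gamma$ along every path of length at most $R$ which avoids the relevant values. The resulting homology class is invariant under homotopies through such paths.

The critical values are countable, so a path can be perturbed to avoid all of them. Over such a path the lifts trivialize $F$. Hence any family of cycles over it represents the transported class.

Suppose that $\gamma$ is transported towards a critical value $c$. It stays in a compact set. Near this set, and outside Milnor balls at the critical points over $c$, the map $F$ is trivial over a small disc around $c$. So the usual proof of the Picard--Lefschetz formula \cite{AGV} applies: a small turn around $c$ changes $\gamma$ into
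\begin{equation}\label{pl}
\gamma\pm\sum_{F(q)=c}\langle\gamma,\delta_q\rangle\,\delta_q .
\end{equation}
In particular,
\begin{equation}\label{var}
\int_{\gamma(\tau)}\alpha\equiv0\quad\Longrightarrow\quad
\sum_{F(q)=c}\langle\gamma,\delta_q\rangle\,M_q(\alpha)\equiv0 .
\end{equation}

\section{Curves in general position}\label{GP}

\begin{proposition}\label{count}
The degree $d$ parts of the two coefficients of $\omega_0$ have no common zero in $\P^1$. The form $\omega_0$ has $d^2$ zeros in $\C^2$, counted with multiplicity. They are the points of $Z$ and the nodes $C_i\cap C_j$, $1\leq i<j$. The nodes are simple zeros, and $d\omega_0\neq0$ at such a node if $\lambda_i\neq\lambda_j$.
\end{proposition}

\begin{proof}
Denote parts of top degree by a hat. The polynomial $\hat\ell$ is square-free, and $\hat\omega_0(x\partial_x+y\partial_y)=-\lambda_0\hat\ell$. On $\hat f_i=0$, away from the origin, we have $\hat\omega_0=\lambda_i\,d\hat\ell\neq0$. This proves the first assertion, and B\'ezout's theorem gives the second. On $C_i$ we have $\omega_0=\lambda_i\,d\ell$, which vanishes only at the nodes. At a node the linear part of $\omega_0$ is a non-zero multiple of $\lambda_if_j\,df_i+\lambda_jf_i\,df_j$.
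\end{proof}

Counted with multiplicity, $Z$ therefore has at least $\binom d2$ points, and exactly $\binom d2$ in the case of lines.

We now fix the degrees and the residues, and let all the curves move, including $C_0$. A \emph{configuration} is a tuple $f=(f_0,\dots,f_s)$ of homogeneous polynomials of degrees $d_0=1,d_1,\dots,d_s$ which define smooth curves with normal crossings. Let $\mathcal S$ be the Zariski open set of configurations for which $\omega=\sum_{i=0}^s\lambda_i\,df_i/f_i$ has simple zeros.

\begin{proposition}\label{conf}
\begin{enumerate}
\item The set $\mathcal S$ is not empty. The configurations in $\mathcal S$ which are not Morse plus form, locally, a countable union of proper analytic subsets.
\item For $d\geq3$, the manifold $\mathcal Y=\{(f,z,z'):f\in\mathcal S,\ z,z'\in Z,\ z\neq z'\}$ is connected.
\item For $d\geq3$, there is a Morse plus configuration with critical points $p,q$ over two different points of $Z$ such that $\langle\delta_p,\delta_q\rangle=\pm1$ along the segment $[F(p),F(q)]$.
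\end{enumerate}
\end{proposition}

\begin{proof}
1. By varying $f_1$ one can change $\omega(z)$ arbitrarily. So the variety $\{(f,z):\omega(z)=0\}$ is smooth of codimension two, and $\mathcal S\neq\emptyset$ by Sard's theorem. Consider the difference of two branches of the critical values at $z\neq z'$. Its derivative in the direction $f_1+\epsilon g$ is $\lambda_1\big((g/f_1)(z)-(g/f_1)(z')\big)$, which is non-zero for a suitable $g$.

\medskip
For parts 2 and 3 put $n=d+2\geq5$. Let $\mu_1,\dots,\mu_n$ be the list of residues, with $\lambda_i$ repeated $d_i$ times. Then $\sum\mu_a=0$.

\medskip
2. The connected group ${\rm GL}_3(\C)$ is transitive on pairs of distinct points of $\P^2$. So it is enough to prove that the configurations with zeros at $z=(1:0:0)$ and $z'=(0:1:0)$ form an irreducible set. Factor each $f_i(u,v,0)$ into a constant and $d_i$ factors $u+t_av$, with $t_a\neq0$. The components of $\omega$ along the line $zz'$ vanish at $z$ and $z'$ exactly when
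\begin{equation}\label{Y}
\sum\mu_at_a=0,\qquad \sum\mu_a/t_a=0 .
\end{equation}
The transversal components give two linear equations on the remaining coefficients of $f$. These equations are independent, unless all $d_i=1$ and all $t_a$ are equal. In that case the lines are concurrent, which is excluded. Hence it suffices to prove that \eqref{Y} is irreducible.

Let $Y$ be the hypersurface $\sum_a\mu_a\prod_{b\neq a}t_b=0$ in the space $\P^{n-2}=\{\sum\mu_at_a=0\}$. At a singular point with no zero coordinate all $t_a^2$ are equal, so there are finitely many such points. No point of $Y$ has exactly one zero coordinate. Where exactly $t_a$ and $t_b$ vanish, the differential of the equation is a non-zero multiple of $\mu_a\,dt_b+\mu_b\,dt_a$, so $Y$ is smooth. The singular locus therefore has dimension at most $n-5$. Two components of $Y$ would meet in dimension $n-4$, so $Y$ is irreducible.

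\medskip
3. The quadratic form $\sum\mu_at_a^2$ is non-degenerate, and $\mathbf 1=(1,\dots,1)$ is isotropic. The induced form on $\mathbf 1^\perp/\mathbf 1$ has rank $n-2\geq3$. So the isotropic cone in $\mathbf 1^\perp$ is irreducible and spans $\mathbf 1^\perp$, and it contains a vector $t$ with pairwise distinct coordinates.

If $\sum\mu_at_a^3$ vanished on the cone near $t$, then $(t_a^2)$ would be a linear combination of $\mathbf 1$ and $t$, which is impossible. So we may assume that $\sum\mu_at_a^3\neq0$. The form has rank $n-4\geq1$ on $\{\mathbf 1,t\}^\perp$, so this space contains a non-isotropic vector $w$. Then
$$\sum\mu_a\log(1+t_ax+w_ay)$$
has a singularity of type $A_2$ at the origin. Group the linear factors into polynomials $f_i$, and perturb these to a Morse plus configuration. The singularity splits into two Morse points, whose vanishing cycles have index $\pm1$ along the segment joining the two critical values \cite{AGV}.
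\end{proof}

\section{Computation of intersection indices}\label{II}

\subsection*{Morse plus forms}

Let $\omega_0$ be Morse plus, and let $p\neq q$ be critical points of $F$. A \emph{choice of sides} $\sigma$ assigns ``left'' or ``right'' to each critical value in the open segment from $F(p)$ to $F(q)$. Transport $\delta_p$ along a path which is $C^1$-close to the segment and passes the relevant values on the chosen sides. Let $n_\sigma(p,q)$ be the index of the result with $\delta_q$. It depends only on the sides chosen at the finitely many relevant values. If $\sigma$ and $\sigma'$ differ only at $F(r)$, then \eqref{pl} gives
\begin{equation}\label{wall}
n_{\sigma'}(p,q)-n_\sigma(p,q)=\pm\, n_\sigma(p,r)\,n_\sigma(r,q).
\end{equation}
This is the familiar wall-crossing rule, compare \cite{KS}.

Given a partition $Z=Z'\sqcup Z''$, we call $(p,q)$ a \emph{link} if $p$ lies over $Z'$, $q$ lies over $Z''$, and $n_\sigma(p,q)\neq0$ for some $\sigma$. Its \emph{length} is $|F(p)-F(q)|$.

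\begin{theorem}\label{link}
If $d\geq3$ and $\omega_0$ is Morse plus, then every partition of $Z$ into two non-empty sets has a link.
\end{theorem}

\begin{proof}
Choose $z\in Z'$ and $z'\in Z''$. In a connected complex manifold, the complement of a locally countable union of proper analytic subsets is connected by piecewise smooth paths. Apply this to $\mathcal Y$. We obtain a path of Morse plus configurations $f^t$, $0\leq t\leq1$, which starts at the configuration of Proposition \ref{conf}(3), ends at the given one, and carries the two distinguished zeros to $z$ and $z'$. Transport the partition along this path. At $t=0$ there is a link.

Choose the metrics continuously in $t$. The flow of a smooth logarithmic vector field on the total space of the family identifies the coverings $X_t$ by uniformly bi-Lipschitz diffeomorphisms. Hence the constant of Proposition \ref{lift}, and the finite sets of relevant critical points, can be taken independent of $t$. The group $\Gamma$ does not depend on $t$. So there is a constant $K$ such that
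$$\Big|\frac{d}{dt}\big(F_t(p)-F_t(q)\big)\Big|\leq K$$
for all critical points $p,q$. We make three observations.

First, by Proposition \ref{lift}, only finitely many pairs modulo $\Gamma$ can ever be links of length at most $R$. In particular, if there is a link at time $t$, there is a shortest one. Let $\Lambda(t)$ be its length, and put $\Lambda(t)=\infty$ if there is no link.

Second, for a shortest link the number $n_\sigma(p,q)$ does not depend on $\sigma$. Indeed, if the right side of \eqref{wall} were non-zero, then $(p,r)$ or $(r,q)$ would be a shorter link.

Third, fix $p$, $q$ and $t_0$. For $t$ close to $t_0$, each number $n_\sigma(p,q)$ at time $t$ equals some $n_{\sigma'}(p,q)$ at time $t_0$. To see this, recall that the relevant values at time $t_0$ are pairwise distinct. A $C^1$-small isotopy of $\C$ therefore moves the relevant values from time $t$ to time $t_0$. It takes a path close to the segment to a path close to the segment, and the index is constant during the isotopy.

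By the first and third observations, $\Lambda$ is lower semicontinuous. By the second and third, a shortest link at time $t_0$ is still a link at nearby times, so $\Lambda(t)\leq\Lambda(t_0)+K|t-t_0|$ near $t_0$. Hence the set $\{t:\Lambda(t)\leq\Lambda(0)+Kt\}$ is closed and its largest element is $1$. Thus $\Lambda(1)<\infty$.
\end{proof}

\subsection*{Real arrangements}

Now let the $f_i$ be real and linear, and let $\lambda_1,\dots,\lambda_{d+1}$ be positive and distinct. The lines cut $\R^2$ into chambers, of which $\binom d2$ are bounded. On a bounded chamber $P$ the function $h=\sum\lambda_i\log|f_i|$ has negative definite Hessian and tends to $-\infty$ at the boundary. It therefore has exactly one critical point $z_P$. By Proposition \ref{count} these points exhaust $Z$, so all zeros are simple.

On a lift of $P$ to $X$, the function $F$ equals $h$ plus an imaginary constant. The real ovals of $h$ form a family of cycles $\delta_P(\tau)$ over a horizontal half-line, and they vanish at its right end.

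\begin{proposition}\label{chambers}
If two bounded chambers are opposite at a vertex, then one of the other two chambers at this vertex is bounded. Any two bounded chambers are joined by a chain of bounded chambers in which consecutive ones share an edge.
\end{proposition}

\begin{proof}
Take the two lines through the vertex as axes, with the given chambers in quadrants I and III. Every other line cuts off a triangle from exactly one quadrant. If some line does so in II or IV, we are done. Otherwise, since both given chambers are bounded, one line cuts off a triangle in I and another in III. These two lines meet in II or IV, and there they bound a quadrilateral with the axes. This proves the first assertion.

The bounded edges form a connected graph. Each of them borders a bounded chamber, because it forms a triangle with the two other lines through its ends. So the union of the closed bounded chambers is connected. The second assertion now follows from the first.
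\end{proof}

Let $P,P'$ be bounded chambers with a common edge on $C_i$. Choose the signs of the $f_j$ so that they are positive on $P$, and take the lift of $P$ on which $F=h$.

\begin{proposition}\label{real}
The ovals $\delta_P(\tau)$ extend to a family of cycles $\gamma(\tau)$ over a half-plane ${\rm Re}\,\tau\ll0$. For ${\rm Im}\,\tau=\pi\lambda_i$ it has the following properties.
\begin{enumerate}
\item The fiber $F^{-1}(\tau)$ contains an oval $\delta_{P'}$, and $\langle\gamma,\delta_{P'}\rangle=\pm1$.
\item If $\gamma$ meets an oval $\delta_Q$ with $Q\neq P,P'$, then $Q$ shares an edge or a vertex with $P$, and the one or two lines separating $Q$ from $P$ have residues smaller than $\lambda_i$.
\end{enumerate}
\end{proposition}

The continuation of ovals along a polygon is in the spirit of \cite{BM,No}. Property 1 is the index computed in \cite[Section 4]{GM}, after A'Campo and Gusein-Zade. Property 2 is what allows equal critical values.

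\begin{proof}
Near a vertex $C_j\cap C_k$ of $P$ choose real analytic coordinates $(x,y)$, defined on the closed unit bidisc, such that $C_j=\{x=0\}$, $C_k=\{y=0\}$, $P=\{x,y>0\}$ and
$$F=\lambda_j\log x+\lambda_k\log y+b,\qquad b\in\R .$$
The \emph{corner arc} of $\gamma(\tau)$ is given by
$$\lambda_j\log x=u(\tau-b),\qquad \lambda_k\log y=(1-u)(\tau-b),\qquad 0\leq u\leq1 .$$
Its ends lie on the discs $\{x=1\}$ and $\{y=1\}$.

Along the edge of $P$ on $C_j$, join the two discs coming from its vertices by a continuous family of complexified real transversals to $C_j$. Each transversal has a real coordinate $\xi$ with $F=\lambda_j\log\xi$. The points $\xi=e^{\tau/\lambda_j}$ form the \emph{edge arc}. The corner arcs and the edge arcs make up a cycle $\gamma(\tau)$, which equals $\delta_P(\tau)$ for real $\tau$.

Let ${\rm Im}\,\tau=\pi\lambda_i$. The edge arc along $C_j$ has real points only if $\lambda_i=m\lambda_j$ for an integer $m\geq1$. A real point of a corner arc has $\arg x=m\pi$ and $\arg y=m'\pi$, where $m,m'\geq0$ are integers and
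$$m\lambda_j+m'\lambda_k=\lambda_i .$$
The residues are distinct. So a real point of $\gamma$ either lies on the edge arc along $C_i$, or is separated from $P$ only by lines of residue smaller than $\lambda_i$. This proves 2.

It also shows that $\gamma\cap\delta_{P'}$ is exactly the edge arc along $C_i$. Consider its end near a vertex $C_i\cap C_k$, and use $\log y$ as a holomorphic coordinate on the fiber. Then $\delta_{P'}$ is the real axis, the common arc is its positive half, and the corner arc leaves into the upper half-plane. So at each end $\gamma$ leaves to the left of the direction which points into the common arc. These two directions give opposite orientations of $\delta_{P'}$. Hence $\gamma$ passes from one side of $\delta_{P'}$ to the other, which proves 1.
\end{proof}

\section{The orbit of a vanishing cycle}\label{OR}

\begin{theorem}\label{orbit}
Suppose either that $d\geq3$ and $\omega_0$ is Morse plus, or that the $f_i$ are real and linear with distinct positive residues. Let $\alpha$ be a holomorphic one-form on $U$. If $M_z(\alpha)\equiv0$ for one point $z\in Z$, then $M_z(\alpha)\equiv0$ for all $z\in Z$.
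\end{theorem}

\begin{proof}
Let $Z'=\{z:M_z(\alpha)\equiv0\}$, and suppose that $Z''=Z\setminus Z'$ is not empty.

In the Morse plus case, Theorem \ref{link} gives a link $(p,q)$. Apply \eqref{var} to the transport of $\delta_p$, with $c=F(q)$. The sum has only one term, so $M_q(\alpha)\equiv0$. This is a contradiction.

In the real case we identify $Z$ with the set of bounded chambers. By Proposition \ref{chambers} there are chambers $P\in Z'$ and $P'\in Z''$ with a common edge, on a line $C_i$. Choose them so that $\lambda_i$ is minimal.

Let $Q$ be a bounded chamber as in Proposition \ref{real}(2). By Proposition \ref{chambers}, it is reached from $P$ through bounded chambers by crossing one or two edges of residue smaller than $\lambda_i$. By minimality, $Q\in Z'$. So, for ${\rm Im}\,\tau=\pi\lambda_i$, the only chamber of $Z''$ whose oval meets $\gamma(\tau)$ is $P'$.

We have $\int_{\gamma(\tau)}\alpha\equiv0$ by analytic continuation. Transport $\gamma$ to the right along ${\rm Im}\,\tau=\pi\lambda_i$, with small detours around the relevant values, up to the value $c$ at which $\delta_{P'}$ vanishes. The finitely many cycles which vanish over $c$ are ovals. They form families over the whole half-line, and hence over sufficiently small detours. Their indices with $\gamma$ are therefore constant. In \eqref{var} every term is zero except that of $P'$, and we get $M_{z_{P'}}(\alpha)\equiv0$. This is again a contradiction.
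\end{proof}

For three lines, $Z$ is a single simple zero and the conclusion holds trivially.

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{PR}

\subsection*{The tangent space}

We identify $\omega_1\in\F(d)$ with $\alpha=\omega_1/\ell$, and denote the space of these $\alpha$ by $W$. Its elements have at most simple poles along $C_1,\dots,C_s$ and are logarithmic along $C_0$. Let $\Theta\subset W$ be the span of $df_1/f_1,\dots,df_s/f_s$, and let $\Theta_i$ be the span of those with index different from $i$. Put $\nabla_i=\lambda_id+\omega\wedge$.

The differential of the parametrization $\Phi:(\lambda,f)\mapsto\omega_0$ has image
$$T=\Theta+\sum_{i=1}^s\big\{\nabla_i(p/f_i):\ \deg p\leq d_i\big\}.$$
For $\alpha\in W$, let $o_i(\alpha)$ be the pull-back of $f_i\alpha$ to $C_i$. It vanishes exactly when $\alpha$ is logarithmic along $C_i$. A global section of $\Omega^1(\log D)$ has constant residues and is determined by them. Hence
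\begin{equation}\label{ker}
o_1(\alpha)=\dots=o_s(\alpha)=0\iff\alpha\in\Theta .
\end{equation}
We have $o_j(\nabla_i(p/f_i))=0$ for $j\neq i$, and
$$o_i\big(\nabla_i(p/f_i)\big)=\partial_ip:=\Big(\lambda_i\,dp+p\sum_{j\neq 0,i}\lambda_j\frac{df_j}{f_j}\Big)\Big|_{C_i}.$$

The residues can be resonant for at most one index $i$. In that case put
$$g=\prod_{j\neq0,i}f_j^{-\lambda_j/\lambda_i},\qquad G=f_i/g,\qquad T'=T+G^{-1}\Theta_i .$$
Here $g$ is a polynomial of degree smaller than $d_i$, so $T'\subset W$. In the non-resonant case put $T'=T$. Let $\nu=\sum_{i=1}^s\binom{d_i+2}2$.

\begin{proposition}\label{dim}
We have $\dim T'=\nu$ in the non-resonant case, and $\dim T'=\nu+s-2$ in the resonant case. In particular $\dim\bar\LL(d_1,\dots,d_s)=\nu$.
\end{proposition}

\begin{proof}
The restrictions to $C_i$ of polynomials of degree at most $d_i$ are the sections of $\OO_{C_i}(d_i)$. They form a space of dimension $\binom{d_i+2}2-1$. By \eqref{ker}, $\dim T=\nu-\sum\dim\ker\partial_i$, where $\partial_i$ acts on this space.

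Each kernel has dimension at most one. A non-zero section in $\ker\partial_i$ has order $-\lambda_j/\lambda_i$ at the points of $C_i\cap C_j$, for all $j\neq i$, including $j=0$. So it exists only if the residues are resonant at $i$, and then $g$ is such a section.

In the resonant case, $\partial_ip=\lambda_ig\,d(p/g)$ and $o_i(G^{-1}\theta)=g\theta|_{C_i}$. If $G^{-1}\theta\in T$ with $\theta\in\Theta_i$, then $\theta|_{C_i}$ is exact. It has no residues, so $\theta=0$. Therefore $\dim T'=(\nu-1)+(s-1)$.
\end{proof}

\begin{proposition}\label{tangent}
Suppose that $\lambda_1,\dots,\lambda_s$ are distinct and that the zeros of $\omega$ are simple. If $\alpha\in W$ and $M_z(\alpha)\equiv0$ for all $z\in Z$, then $\alpha\in T'$.
\end{proposition}

\begin{proof}
Let $V\subset W$ be the space of all such forms, and let $\alpha=\omega_1/\ell\in V$. The derivative of $M_z(\alpha)$ is the integral of the Gelfand--Leray form $d\alpha/\omega$. Its value at the critical level is a non-zero multiple of $d\alpha(z)$. So $d\alpha$ vanishes on $Z$.

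The polynomial two-form $\ell^2d\alpha=\ell\,d\omega_1-d\ell\wedge\omega_1$ has degree at most $2d$, and it also vanishes at the nodes. By Proposition \ref{count} and Max Noether's $AF+BG$ theorem,
$$\ell\,d\omega_1-d\ell\wedge\omega_1=\omega_0\wedge\omega_2\qquad\text{with }\deg\omega_2\leq d .$$
On $C_j$ this identity gives $df_j\wedge(\omega_1+\lambda_j\omega_2)=0$. So $\alpha'=\omega_2/\ell$ satisfies
\begin{equation}\label{GL}
d\alpha=\omega\wedge\alpha',\qquad \alpha'\in V,\qquad o_j(\alpha')=-o_j(\alpha)/\lambda_j .
\end{equation}

Iterate this construction. The numbers $-1/\lambda_j$ are distinct, so by Vandermonde's determinant there are forms $\beta_i\in V$ with $o_i(\beta_i)=o_i(\alpha)$ and $o_j(\beta_i)=0$ for $j\neq i$. By \eqref{ker}, $\alpha-\sum\beta_i\in\Theta$. It remains to prove that $\beta_i\in T'$.

By \eqref{ker} and \eqref{GL}, the form $\theta=\beta_i+\lambda_i\beta_i'$ lies in $\Theta$. Put $\beta=\beta_i-\theta$. Then
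$$\nabla_i\beta=\omega\wedge(\lambda_i\beta_i'+\beta_i-\theta)=0 .$$
Consider divisors $E=C_i-\sum_{j\neq i}e_jC_j$ with integers $e_j\geq0$, the index $j=0$ included. Put $\Omega_E=\Omega^1(\log(D-C_i))(E)$. The operator $\nabla_i$ maps $\OO(E)$ to $\Omega_E$, and its residue along $C_j$ is $\rho_j=\lambda_ie_j+\lambda_j$. Initially $\beta$ is a section of $\Omega_E$ with all $e_j=0$.

Suppose that $\beta$ is a $\nabla_i$-closed section of $\Omega_E$ and that $\rho_j\neq0$. The residue of $\beta$ along $C_j$ is a section of $\OO_{C_j}(E)$. It extends to a section $\phi$ of $\OO(E)$, because line bundles on $\P^2$ have no $H^1$. Since $\phi=p/f_i$ with $\deg p\leq d_i$, we have $\nabla_i\phi\in T$.

Replace $\beta$ by $\beta-\nabla_i\phi/\rho_j$. The new form has no residue along $C_j$. Taking the residue of the equation $\nabla_i\beta=0$, we see that $\rho_j$ times its tangential part along $C_j$ vanishes too. So it is a section of $\Omega_{E-C_j}$.

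Repeat this step until $\deg E<0$ or all $\rho_j$ vanish. If $\deg E<0$, the residues of $\beta$ are sections of negative line bundles. Thus $\beta\in H^0(\Omega^1(E))=0$. If all $\rho_j$ vanish, the residues are resonant at $i$ and $E$ is the divisor of $G$. Then $G\beta$ is a global section of $\Omega^1(\log(D-C_i))$, so $\beta\in G^{-1}\Theta_i$.
\end{proof}

\subsection*{Smooth points}

A simple zero is a center if and only if it has a formal Morse first integral \cite{MM}. Consequently the forms with a center make up a constructible set which is invariant under ${\rm Aut}(\C)$. So $\M(d)$ is defined over $\Q$ and is the closure of this set in the usual topology.

Suppose that $\lambda_1,\dots,\lambda_s$ are distinct. Suppose also that we are in case (a) or (b) of Theorem \ref{main1}, or that $d\geq3$, $\omega_0$ is Morse plus and (ii) fails. Then $\dim T'=\nu$. By Proposition \ref{count}, a form close to $\omega_0$ has exactly one zero near each zero of $\omega_0$, and no others. The zeros near the nodes are not centers, because the differential of the form does not vanish there.

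Fix $z\in Z$, a small loop around $z$ in a separatrix, and a transversal disc at its base point. The holonomy along this loop depends holomorphically on the form. It is the identity whenever the zero near $z$ is a center. By the Poincar\'e--Pontryagin formula, its derivative at $\omega_0$ in the direction $\omega_1$, measured by $F$, is $-M_z(\omega_1/\ell)$.

By Theorem \ref{orbit} and Proposition \ref{tangent}, the kernel of this derivative has dimension at most $\nu$. Evaluate the displacement at finitely many suitable points of the transversal. By the implicit function theorem we obtain a smooth germ $\Sigma_z$, of dimension at most $\nu$, which contains every nearby form with a center near $z$. Thus $\M(d)\subset\bigcup_z\Sigma_z$ near $\omega_0$.

The map $\Phi$ sends a neighbourhood of $(\lambda,f)$ into every $\Sigma_z$, and it has rank $\nu$ on a dense open set. So the analytic germ $\bar\LL(d_1,\dots,d_s)\cap\bigcap_z\Sigma_z$ has dimension at least $\nu$. It therefore equals each $\Sigma_z$. Hence $\M(d)$ coincides near $\omega_0$ with this smooth germ.

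\subsection*{Singular points}

Let $d\geq2$, and suppose that (i) or (ii) holds. By \cite[Theorem 0.1]{Mo}, the variety $\bar\LL(d_1,\dots,d_s)$ is an irreducible component of $\M(d)$, and it has dimension $\nu$. So it suffices to show that the tangent space of $\M(d)$ at $\omega_0$, which contains $T$, has dimension greater than $\nu$. The singular locus is closed, so we may move $(\lambda,f)$ to a general point subject to the given condition. In particular we assume that the zeros of $\omega$ are simple.

In case (i), let $\lambda_1=\lambda_2$. If $s\geq3$, assume that $\lambda_3/\lambda_1\notin\Q$. Then the residues are not resonant, and $\dim T=\nu$. Replacing $f_1f_2$ by $f_1f_2+\epsilon p$, with $\deg p\leq1$, preserves the centers at the points of $Z$. The tangent vector of this deformation is $\alpha=\nabla_1\big(p/(f_1f_2)\big)$, and $o_1(\alpha)=\partial_1(p/f_2)$.

Choose $p$ to be non-zero at one point of $C_1\cap C_2$. If $s=2$, there is a second such point, and we require $p$ to vanish there. If $\alpha\in T$, then for some polynomial $p_1$ the function $p/f_2-p_1$ is a non-zero rational function on $C_1$ annihilated by $\partial_1$. Such a function has a pole at every point of $C_1\cap C_2$, which is false for $s=2$. For $s\geq3$ it has order $-\lambda_3/\lambda_1$ at $C_1\cap C_3$, which is impossible. Hence $\alpha\notin T$.

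In case (ii), let $\theta\in\Theta_i$. Then
$$\omega+\epsilon\,G^{-1}\theta=G^{-1}(\lambda_i\,dG+\epsilon\theta).$$
The form in brackets is closed, so the centers at the points of $Z$ persist. The tangent space therefore contains $T'$, whose dimension is $\nu+s-2>\nu$.

This proves Theorem \ref{main2}, and Theorem \ref{main1} except for case (c).

\subsection*{Case (c)}

Consider the variety of pairs $(\lambda,f)$ with linear $f_i$, distinct residues and simple zeros. Let $\mathcal B$ be the subset on which $\omega_0$ is a singular point of $\M(d)$. It is algebraic and defined over $\Q$. It has finitely many irreducible components, so it suffices to show that on each component $B$ the residues satisfy a non-trivial linear relation over $\Q$.

By case (b), no point of $B$ is Morse plus. So each point satisfies an equation
\begin{equation}\label{rel}
\sum_{i=1}^{d+1}\lambda_i\log r_i=0,\qquad r_i=f_i(z)/f_i(z'),
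\end{equation}
for some $z\neq z'$ in $Z$ and some branches of the logarithms. On a small ball in the smooth part of $B$ there are countably many such analytic equations. By Baire's theorem one of them holds identically. The triples $(b,z,z')$ form a finite unramified covering of $B$. The equation therefore holds, under all analytic continuations, on the smooth part of an irreducible component $B'$ of this covering. The variety $B'$ is defined over $\bar\Q$ and maps onto $B$, and the $r_i$ are nowhere vanishing regular functions on it.

Suppose that some $r_j$ is not constant on $B'$. Then it has a zero or a pole along a boundary divisor of a smooth compactification of the smooth part of $B'$. Continuing \eqref{rel} around this divisor gives $\sum k_i\lambda_i=0$ on $B'$, with integers $k_i$ and $k_j\neq0$.

Otherwise the $r_i$ are algebraic constants. They are not all equal to $1$, because $z\neq z'$. Choose among the numbers $\log r_i$ a basis $b_1,\dots,b_k$ of their span over $\Q$, and write $\log r_i=\sum_jq_{ij}b_j$. By Baker's theorem \cite[Theorem 2.1]{Ba}, logarithms of algebraic numbers which are linearly independent over $\Q$ are linearly independent over $\bar\Q$. So \eqref{rel} gives the non-trivial relation $\sum_iq_{i1}\lambda_i=0$ at every algebraic point of the smooth part of $B'$. These points are Zariski dense, so the relation holds on $B$. \qed

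\section{Quadratic foliations and the remaining cases}\label{QU}

For $d=2$ every arrangement of three lines is Morse plus. So Theorem \ref{main1} decides all cases, in agreement with \cite[Section 7]{GM}.

The hypothesis $d\geq3$ in Theorem \ref{main2} cannot be removed. Let $f_1$ be a general quadratic polynomial, let $f_2$ be linear, and take $(\lambda_1,\lambda_2)=(1,-1)$. The form $\omega_0=f_2\,df_1-f_1\,df_2$ is Morse plus and satisfies neither (i) nor (ii). It does not change when $f_1$ is replaced by $f_1-cf_2$, and this polynomial splits for a suitable $c$. Hence $\omega_0$ is also the form of three lines with residues $(1,1,-1)$. By Theorem \ref{main1} it is a singular point.

For $d\geq3$ it is natural to expect that every line arrangement in general position with distinct residues gives a smooth point. We have not proved this. Outside case (a), two situations remain open: $\omega$ has a multiple zero, or the residues lie in $H_d$ and two critical values coincide modulo $\Gamma$. For pairwise coprime natural residues, non-real arrangements of these two kinds are included in the statement of \cite[Theorem 1]{GM}, although the proof there does not treat them. We make no claim about them.

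\begin{thebibliography}{99}

\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade, A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~II}, Birkh\"auser, 1988.

\bibitem{Ba} A. Baker, \emph{Transcendental number theory}, Cambridge University Press, 1975.

\bibitem{BM} M. Bobie\'nski, P. Marde\v si\'c, Pseudo-Abelian integrals along Darboux cycles, \emph{Proc. Lond. Math. Soc.} 97 (2008), 669--688.

\bibitem{CM} C. Christopher, P. Marde\v si\'c, \emph{Darboux relative exactness and pseudo-Abelian integrals}.

\bibitem{GM} L. Gavrilov, H. Movasati, Smooth points of the space of plane foliations with a center, \emph{Int. Math. Res. Not.} 2023, no.~15. Section numbers refer to arXiv:2203.04019.

\bibitem{Il} Yu.~S. Ilyashenko, The origin of limit cycles under perturbation of the equation $dw/dz=-R_z/R_w$, where $R(z,w)$ is a polynomial, \emph{Mat. Sb.} 78 (1969), 360--373.

\bibitem{KS} M. Kontsevich, Y. Soibelman, Analyticity and resurgence in wall-crossing formulas, arXiv:2005.10651.

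\bibitem{MM} J.-F. Mattei, R. Moussu, Holonomie et int\'egrales premi\`eres, \emph{Ann. Sci. \'Ecole Norm. Sup.} 13 (1980), 469--523.

\bibitem{Mo} H. Movasati, Center conditions: rigidity of logarithmic differential equations, \emph{J. Differential Equations} 197 (2004), 197--217; arXiv:math/0205068.

\bibitem{No} D. Novikov, On limit cycles appearing by polynomial perturbation of Darbouxian integrable systems, arXiv:0704.3217.

\bibitem{Si} C. Simpson, Lefschetz theorems for the integral leaves of a holomorphic one-form, \emph{Compositio Math.} 87 (1993), 99--113.

\bibitem{Za} Y. Zare, Center conditions: pull-back of differential equations, \emph{Trans. Amer. Math. Soc.} 372 (2019), 3167--3189.

\end{thebibliography}

\end{document}
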